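\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Ruzsa's exponent for Sidon sequences]{Ruzsa's exponent for Sidon sequences,\\ with a logarithmic loss or in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A set $S\subset\N$ is a \emph{Sidon set} if no integer is a sum of two of its elements in two essentially different ways. Since Ruzsa's work of 1998, the densest known infinite Sidon sets have had $x^{\sqrt2-1-o(1)}$ elements up to $x$, where the factor $x^{o(1)}$ exceeds every power of $\log x$. We construct a Sidon set with $\gg x^{\sqrt2-1}(\log x)^{-11/10}$ elements up to $x$, for all large $x$. We also show that the exponent $\sqrt2-1$ is attained by a Sidon set for which membership of $n$ can be decided in time $(\log n)^{O(1)}$. The first result uses a single $5$-adic logarithm in place of the usual blocks of digits.
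\end{abstract}

\maketitle

\section{Introduction}

We say that $S\subset\N$ is a \emph{Sidon set}, or \emph{Sidon sequence}, if every solution of $s_1+s_2=s_3+s_4$ in $S$ has $\{s_1,s_2\}=\{s_3,s_4\}$. Let $S(x)$ denote the number of elements of $S$ in $[1,x]$. Counting sums shows that $S(x)\ll x^{1/2}$. Erd\H{o}s proved that $S(x)\ll (x/\log x)^{1/2}$ along a sequence of values of $x$ tending to infinity; see \cite{HR}, and \cite{OBryant} for recent work on the constant. He nevertheless conjectured that $S(x)\gg x^{1/2-\varepsilon}$ can hold for all large $x$.

The main steps towards this conjecture are the following.
\begin{center}
\begin{tabular}{c|c|c}
Lower bound for $S(x)$ & Method & Reference\\ \hline
$x^{1/3}$ & greedy & see \cite{HR}\\
$(x\log x)^{1/3}$ & probabilistic & Ajtai, Koml\'os and Szemer\'edi \cite{AKSz}\\
$x^{\sqrt2-1-o(1)}$ & probabilistic, with deletions & Ruzsa \cite{Ruzsa}\\
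$x^{(3-\sqrt5)/2-o(1)}$ & deterministic, without deletions & Cilleruelo \cite{Cilleruelo}\\
$x^{\sqrt2-1-o(1)}$ & deterministic, with deletions & Cilleruelo \cite{Cilleruelo}
\end{tabular}
\end{center}

Even at the exponent $\sqrt2-1=0.414\ldots$, these results leave two questions. The first concerns the error term. In the constructions of Ruzsa and Cilleruelo, an element of size $x$ is assembled from about $\sqrt{\log x}$ blocks of digits, and a constant factor is wasted in each block. The resulting bounds fall short of $x^{\sqrt2-1}$ by a factor of at least $\exp(\kappa\sqrt{\log x})$, for some $\kappa>0$.

\begin{problem}\label{prob:log}
Is there a Sidon set with $S(x)\geq x^{\sqrt2-1}(\log x)^{-O(1)}$ for all large $x$?
\end{problem}

The second concerns explicitness. Following Jain, Pham, Sawhney and Zakharov \cite{JPSZ}, one may ask that membership of an integer $n$ be decidable in time $(\log n)^{O(1)}$. Cilleruelo's denser sequence involves no randomness, but its deletion rule refers to an auxiliary set whose size is a power of $n$, and so does not directly give such a test.

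\begin{problem}\label{prob:explicit}
Is there a Sidon set with $S(x)\geq x^{\sqrt2-1-o(1)}$ that can be recognised in polynomial time?
\end{problem}

We answer both questions positively, using two different sets.

\begin{theorem}\label{thm:log}
There is a Sidon set $S\subset\N$ such that, for all sufficiently large $x$,
\[
S(x)\gg \frac{x^{\sqrt2-1}}{(\log x)^{11/10}}.
\]
\end{theorem}

\begin{theorem}\label{thm:explicit}
There is a Sidon set $S'\subset\N$ with $S'(x)\geq x^{\sqrt2-1-o(1)}$, and a deterministic algorithm that decides whether $n\in S'$ in time $(\log n)^{O(1)}$.
\end{theorem}

To our knowledge, Theorem~\ref{thm:log} is the best lower bound valid for all large $x$. We stress that it does not improve the exponent $\sqrt2-1$, and that the conjecture of Erd\H{o}s remains open.

Both proofs follow Ruzsa's strategy \cite{Ruzsa}. One attaches to each prime $p$ an integer $a_p$ that imitates a logarithm of $p$. A relation
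\begin{equation}\label{eq:relation}
a_{p_1}+a_{p_2}=a_{p_3}+a_{p_4}
\end{equation}
then forces $p_1p_2$ and $p_3p_4$ to be close, with a precision governed by the smallest of the four primes. When the primes have comparable sizes, the two products must be equal, and unique factorisation shows that the relation is trivial. The remaining relations are destroyed by deleting some primes. Ruzsa used real logarithms, multiplied by a random parameter. The use of discrete logarithms, for which closeness means a congruence, is due to Cilleruelo \cite{Cilleruelo}.

In those papers, the padding between the blocks of $a_p$ has two functions. It absorbs carries, and it allows the sizes of both summands to be read from their sum. For Theorem~\ref{thm:log} we dispense with blocks. We take $a_p$ to be congruent to a random multiple of the $5$-adic logarithm of $p$ modulo $5^n$, where the \emph{level} $n$ depends on the size of $p$. Since these moduli divide one another, \eqref{eq:relation} can be reduced modulo the smallest of them, and carries play no role. The level itself is recorded in a second congruence, to a modulus of size only $O(\log a_p)$. This identifies the level of the smaller summand unless that summand is very small, and relations of the latter kind turn out to be rare enough to delete.

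For Theorem~\ref{thm:explicit} we keep Cilleruelo's encoding and change the deletion rule. His analysis shows that a nontrivial relation gives
\[
p_1p_2-p_3p_4=Mh,\qquad p_1\equiv p_3\pmod N,
\]
for certain moduli $M,N$ and a small integer $h\neq0$. We retain only the consequence that $p_1u\equiv Mh\pmod N$ has a small nonzero solution $(u,h)$, and forget that $u$ is a difference of primes. This is a question about a lattice in the plane that depends on $p_1$ alone, so it can be answered quickly. The weaker condition still holds for only a negligible proportion of the primes.

\section{Notation}

We write $f\ll g$ or $f=O(g)$ when $|f|\leq Cg$ for an absolute constant $C$, and $f\asymp g$ when $f\ll g\ll f$. The letters $p$ and $r$ denote primes. Throughout, $c:=\sqrt2-1$. We shall use the facts
\begin{equation}\label{eq:c}
\sqrt2\,(1-c)=2c,\qquad (1+\sqrt2)\,c=1,\qquad \tfrac25<c<\tfrac5{12}.
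\end{equation}

Let $\Z_5$ be the ring of $5$-adic integers, with valuation $v$. The multiplicative group $1+5\Z_5$ is topologically generated by $6$. Let $L\colon 1+5\Z_5\to\Z_5$ be the isomorphism with $L(6)=1$. Thus $L(uw)=L(u)+L(w)$, and
\begin{equation}\label{eq:L}
L(u)\equiv L(w)\pmod{5^j}\quad\Longleftrightarrow\quad u\equiv w\pmod{5^{j+1}}.
\end{equation}

\section{Construction}

Let $n_0$ be a sufficiently large absolute constant.

\begin{definition}[$X_n$, $\PP_n$, $T_n$, $Q_n$]
Put $X_n:=5^{cn}n^{1/3}$. For $n\geq n_0$, let
\[
\PP_n:=\{p : X_{n-1}<p\leq X_n,\ p\equiv 6\ (\mathrm{mod}\ 25)\}.
\]
The primes in $\PP_n$ are said to have \emph{level} $n$, and $\PP:=\bigcup_{n\geq n_0}\PP_n$. Let $T_n$ be the least power of $2$ with $T_n\geq 2n$, and let $Q_n:=5^nT_n$.
\end{definition}

We have $5^c\leq X_n/X_{n-1}\leq3$ and $X_n<5^n$. By the prime number theorem in arithmetic progressions,
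\begin{equation}\label{eq:Pn}
|\PP_n|\asymp X_n/n.
\end{equation}
By \eqref{eq:L}, every $p\in\PP$ satisfies $L(p)\equiv1\pmod 5$. Note also that $T_n\mid T_{n+1}$ and $Q_{n+1}\geq5Q_n$.

\begin{definition}[$\lambda$, $a_p$]
Choose $\lambda\in\Z_5^\times$ at random according to Haar measure. For $p\in\PP_n$, let $a_p$ be the unique integer such that
\[
Q_n\leq a_p<2Q_n,\qquad a_p\equiv\lambda L(p)\pmod{5^n},\qquad a_p\equiv n\pmod{T_n}.
\]
\end{definition}

If $p$ has level $n$, then $a_p$ depends only on the residue of $\lambda$ modulo $5^n$, which is uniformly distributed among the $4\cdot5^{n-1}$ units.

\begin{lemma}\label{lem:injective}
For every $\lambda$, the map $p\mapsto a_p$ is injective on $\PP$.
\end{lemma}

\begin{proof}
The intervals $[Q_n,2Q_n)$ are disjoint, so $a_p=a_{p'}$ implies that $p$ and $p'$ have the same level $n$. As $\lambda$ is a unit, \eqref{eq:L} gives $p\equiv p'\pmod{5^n}$. Both primes are less than $5^n$, so they are equal.
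\end{proof}

The next lemma explains the value of $c$.

\begin{lemma}\label{lem:balance}
Let $n_0\leq m\leq n$, and suppose that $X_nX_m\geq5^m$. Then $m\leq 3n/4$ and $X_nX_m^2\leq n^{1.95}\,5^n$.
\end{lemma}

\begin{proof}
Let $Y=n^{1/3}$, so that $X_n=Y5^{cn}$ and $X_m\leq Y5^{cm}$. The hypothesis gives
\[
5^{(1-c)m}\leq Y^25^{cn}.
\]
Hence $m\leq n/\sqrt2+O(\log n)$, which is at most $3n/4$ if $n_0$ is large. Raising the same inequality to the power $\sqrt2$ and using \eqref{eq:c}, we get $5^{2cm}\leq Y^{2\sqrt2}5^{\sqrt2cn}$. Therefore
\[
X_nX_m^2\leq Y^{3+2\sqrt2}\,5^{(1+\sqrt2)cn}=n^{(3+2\sqrt2)/3}\,5^n,
\]
and $(3+2\sqrt2)/3<1.95$.
\end{proof}

\section{Sidon property}

\begin{definition}
Let $n\geq k\geq m\geq n_0$. A \emph{collision of type $(n,k,m)$} is a quadruple
\[
(p_1,p_2,p_3,p_4)\in\PP_n\times\PP_k\times\PP_n\times\PP_m
\]
that satisfies \eqref{eq:relation} and $\{p_1,p_2\}\cap\{p_3,p_4\}=\emptyset$. Let $Z_n$ be the number of collisions of type $(n,k,m)$, summed over $k$ and $m$. Let $S$ be the set of those $a_p$, with $p\in\PP$, for which $p$ is not the first entry of any collision.
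\end{definition}

\begin{lemma}\label{lem:sidon}
For every $\lambda$, the set $S$ is a Sidon set.
\end{lemma}

\begin{proof}
Suppose that four elements of $S$ satisfy \eqref{eq:relation}, with $\{p_1,p_2\}\neq\{p_3,p_4\}$. If the two pairs had a prime in common, we could cancel it and contradict Lemma~\ref{lem:injective}. So the pairs are disjoint.

Let $n_i$ be the level of $p_i$. After relabelling, we may assume that $n_1\geq n_2$, $n_3\geq n_4$ and $n_2\geq n_4$. The common sum lies in both $[Q_{n_1},4Q_{n_1})$ and $[Q_{n_3},4Q_{n_3})$. Since $Q_{n+1}\geq 5Q_n$, this forces $n_1=n_3$. Thus $(p_1,p_2,p_3,p_4)$ is a collision, contradicting $a_{p_1}\in S$.
\end{proof}

\begin{lemma}\label{lem:structure}
Let $(p_1,p_2,p_3,p_4)$ be a collision of type $(n,k,m)$.
\begin{enumerate}
\item[(i)] We have $p_1p_2-p_3p_4=5^mh$ for some integer $h\neq0$.
\item[(ii)] If $m>2n/5$, then $k=m$ and $X_nX_m\geq5^m$.
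\end{enumerate}
\end{lemma}

\begin{proof}
Reducing \eqref{eq:relation} modulo $5^m$ and cancelling $\lambda$ gives $L(p_1p_2)\equiv L(p_3p_4)\pmod{5^m}$. By \eqref{eq:L}, the products $p_1p_2$ and $p_3p_4$ are congruent modulo $5^m$. They are distinct by unique factorisation, which proves (i).

Reducing \eqref{eq:relation} modulo $T_m$ gives $n+k\equiv n+m\pmod{T_m}$. If $m>2n/5$, then
\[
0\leq k-m\leq n-m<3m/2<T_m,
\]
so $k=m$. Both products then lie in $[1,X_nX_m]$, and (i) shows that $X_nX_m\geq5^m$.
\end{proof}

\section{Density}

We now show that $Z_n$ is usually much smaller than $|\PP_n|$. Write $Z_n=Z_n'+Z_n''$, where $Z_n'$ counts the collisions with $m\leq2n/5$ and $Z_n''$ counts the others. For a quadruple of primes we abbreviate $L(p_i)$ to $L_i$, and put
\[
j:=v(L_1-L_3).
\]
If $p_1,p_3\in\PP_n$ are distinct, then \eqref{eq:L} gives $p_1\equiv p_3\pmod{5^j}$, and hence $0\leq j<n$.

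\begin{lemma}\label{lem:small}
We have $\mathbb{E}[Z_n']\ll X_nn^{-3}$.
\end{lemma}

\begin{proof}
Fix $k$, $m\leq 2n/5$ and $j$. By Lemma~\ref{lem:structure}, we need only consider quadruples in $\PP_n\times\PP_k\times\PP_n\times\PP_m$ such that
\begin{equation}\label{eq:candidate}
p_1\neq p_3,\qquad p_2\neq p_4,\qquad p_1p_2\equiv p_3p_4\pmod{5^m},\qquad v(L_1-L_3)=j.
\end{equation}
These conditions do not involve $\lambda$.

We first count such quadruples. There are at most $X_nX_m$ choices for $(p_3,p_4)$. Since $p_1\equiv p_3\pmod{5^j}$, the congruence in \eqref{eq:candidate} shows that $p_2-p_4$ is a nonzero multiple of $5^{\min(j,m)}$. This leaves at most $2X_n5^{-\min(j,m)}$ choices for $p_2$. If $j\geq m$, then $p_1-p_3$ is a nonzero multiple of $5^j$, so there are at most $2X_n5^{-j}$ choices for $p_1$. If $j<m$, then $p_1$ lies in a prescribed class modulo $5^m$. As $5^m\leq 5^{2n/5}\leq X_n$, there are at most $2X_n5^{-m}$ choices in that case. Altogether, \eqref{eq:candidate} has at most
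\[
4X_n^3X_m5^{-m-j}
\]
solutions.

Next, fix one solution, and count the residues $\lambda$ modulo $5^n$ for which \eqref{eq:relation} holds. There are $4\cdot5^{m-1}$ choices for $\lambda$ modulo $5^m$, and each determines $a_{p_4}$. Reducing \eqref{eq:relation} modulo $5^k$ gives
\[
\lambda(L_1+L_2-L_3)\equiv a_{p_4}\pmod{5^k}.
\]
Since $L_1+L_2-L_3\equiv1\pmod5$, this determines $\lambda$ modulo $5^k$, and therefore $a_{p_2}$. Finally, the congruence
\[
\lambda(L_1-L_3)\equiv a_{p_4}-a_{p_2}\pmod{5^n}
\]
has at most $5^j$ solutions modulo $5^n$. So \eqref{eq:relation} holds with probability at most $5^{m+j-n}$.

There are at most $n^3$ triples $(k,m,j)$, and $X_n^2X_m\leq n\,5^{12cn/5}$. Hence
\[
\mathbb{E}[Z_n']\leq 4n^4X_n\,5^{(12c/5-1)n}.
\]
The lemma follows because $c<5/12$.
\end{proof}

\begin{lemma}\label{lem:large}
We have $\mathbb{E}[Z_n'']\ll X_nn^{-2.05}$.
\end{lemma}

\begin{proof}
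By Lemma~\ref{lem:structure}, it suffices to consider types $(n,m,m)$ with $m>2n/5$ and
\[
H:=X_nX_m5^{-m}\geq1.
\]
Fix such an $m$. By Lemma~\ref{lem:balance}, $m\leq3n/4$, so $\log(X_n/X_m)\gg n$.

We count the quadruples in $\PP_n\times\PP_m\times\PP_n\times\PP_m$ with
\begin{equation}\label{eq:candidate2}
p_1\neq p_3,\qquad p_2\neq p_4,\qquad p_1p_2-p_3p_4=5^mh,\qquad 0<|h|\leq H.
\end{equation}
Fix $p_2$, $p_4$ and $h$. The integer solutions of the equation in \eqref{eq:candidate2} have the form
\[
(p_1,p_3)=(u+p_4t,\ w+p_2t),\qquad t\in\Z,
\]
where $up_2-wp_4=5^mh$. Since $p_4>X_m/3$, the condition $1\leq p_1\leq X_n$ confines $t$ to a set of $J:=\lceil4X_n/X_m\rceil$ consecutive integers. Every prime in $\PP_n$ exceeds $X_n/3>\sqrt J$. Lemma~\ref{lem:sieve} therefore bounds the number of admissible $t$ by
\[
\ll\Big(\frac{|h|}{\varphi(|h|)}\Big)^2\frac{X_n}{X_mn^2}.
\]
We have $(h/\varphi(h))^2\ll\prod_{r\mid h}(1+r^{-1/2})\leq\sum_{d\mid h}d^{-1/2}$, so that $\sum_{1\leq h\leq H}(h/\varphi(h))^2\ll H$. Also $|\PP_m|\ll X_m/n$, by \eqref{eq:Pn}. The number of solutions of \eqref{eq:candidate2} is thus
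\begin{equation}\label{eq:count}
\ll\frac{X_m^2}{n^2}\cdot H\cdot\frac{X_n}{X_mn^2}=\frac{X_n^2X_m^2}{5^mn^4}.
\end{equation}

Fix one solution, and suppose that it satisfies \eqref{eq:relation}. The difference $a_{p_1}-a_{p_3}$ is a nonzero multiple of $T_n$, and
\[
|a_{p_1}-a_{p_3}|=|a_{p_4}-a_{p_2}|<Q_m\leq5^mT_n.
\]
Hence there is an integer $y$ with
\[
0<|y|<5^m,\qquad y\equiv T_n^{-1}\lambda(L_1-L_3)\pmod{5^n}.
\]
As $\lambda$ varies, the right-hand side is uniformly distributed among the $4\cdot5^{n-j-1}$ residues of valuation $j$. At most $2\cdot5^{m-j}$ of the possible values of $y$ are divisible by $5^j$. So \eqref{eq:relation} holds with probability $O(5^{m-n})$, uniformly in $j$.

Together with \eqref{eq:count}, this shows that the expected number of collisions of type $(n,m,m)$ is $O(X_n^2X_m^25^{-n}n^{-4})$. Since $X_m$ grows geometrically, the sum of these bounds over $m$ is at most a constant times its largest term. By Lemma~\ref{lem:balance}, that term is $O(X_nn^{1.95-4})$.
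\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:log}]
By Lemmas~\ref{lem:small} and~\ref{lem:large}, the estimate \eqref{eq:Pn} and Markov's inequality,
\[
\mathbb{P}\big(Z_n\geq\tfrac12|\PP_n|\big)\ll n^{-1.05}.
\]
These probabilities have a finite sum. By the Borel--Cantelli lemma, we may fix $\lambda$ so that $Z_n<\frac12|\PP_n|$ for all large $n$. The corresponding set $S$ is a Sidon set by Lemma~\ref{lem:sidon}.

Given a large $x$, choose $n$ with $2Q_n\leq x<2Q_{n+1}$. Then $x\asymp n5^n$ and $n\asymp\log x$. At most $Z_n$ primes of level $n$ have been deleted, so
\[
S(x)\geq\tfrac12|\PP_n|\gg5^{cn}n^{-2/3}\gg x^c(\log x)^{-c-2/3}.
\]
As $c+2/3<11/10$, the theorem follows.
\end{proof}

\section{Recognition in polynomial time}

Let $r_1<r_2<\cdots$ be the odd primes, and let $g_i$ be the least primitive root modulo $r_i$. Put $R_k:=r_1\cdots r_k$, so that $\log R_k\sim k\log k$. Define the rational number
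\[
W_k:=2^{\lfloor c\lfloor\log_2R_k\rfloor\rfloor}\,k^{-4}.
\]
It satisfies $\frac14R_k^ck^{-4}\leq W_k\leq R_k^ck^{-4}$, and in particular $W_k^2<R_k$. Fix $k_0$ so large that $W_k\geq2W_{k-1}>2r_k$ for all $k\geq k_0$. For such $k$, let $\QQ_k$ be the set of primes in $(W_{k-1},W_k]$. Then
\begin{equation}\label{eq:Qk}
|\QQ_k|\gg\frac{W_k}{k\log k}.
\end{equation}

The following encoding is that of Cilleruelo \cite{Cilleruelo}, with smaller moduli.

\begin{definition}[$e_i$, $b_p$]
For $p\in\QQ_k$ and $1\leq i\leq k$, let $e_i(p)\in\{0,\ldots,r_i-2\}$ be defined by $g_i^{e_i(p)}\equiv p\pmod{r_i}$. Set
\[
b_p:=\sum_{i=1}^k\big(r_i+e_i(p)\big)\prod_{l<i}4r_l.
\]
\end{definition}

Thus $b_p$ has $k$ digits in the mixed radix $(4r_1,4r_2,\ldots)$, and the $i$th digit lies in $[r_i,2r_i-2]$. These digits determine $k$ and the residue of $p$ modulo $R_k$. Since $p<R_k$, the map $p\mapsto b_p$ is injective.

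\begin{definition}[$S'$]\label{def:rejected}
A prime $p\in\QQ_k$ is \emph{rejected} if there is an index $j$, with $k_0\leq j<k$ and $N:=R_k/R_j\leq W_k$, for which the system
\begin{equation}\label{eq:test}
pu\equiv R_jh\pmod N,\qquad 0<|u|\leq W_j,\qquad 0<|h|\leq W_kW_j/R_j
\end{equation}
has a solution in integers $u,h$. Let $S'$ be the set of all $b_p$ for which $p\in\bigcup_{k\geq k_0}\QQ_k$ is not rejected.
\end{definition}

\begin{lemma}\label{lem:sidon2}
The set $S'$ is a Sidon set.
\end{lemma}

\begin{proof}
Suppose that $b_{p_1}+b_{p_2}=b_{p_3}+b_{p_4}$, with all four terms in $S'$. No carries occur in either sum. The $i$th digit of a sum is $0$, lies in $[r_i,2r_i-2]$, or lies in $[2r_i,4r_i-4]$, according as none, one or both of the summands have at least $i$ digits. So we may assume that $p_1,p_3\in\QQ_k$ and $p_2,p_4\in\QQ_j$, with $j\leq k$. Comparing digits gives
\[
p_1p_2-p_3p_4=R_jh\quad\text{for some }h\in\Z,\qquad p_1\equiv p_3\pmod N,
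\]
where $N=R_k/R_j$. If $h=0$, then $\{p_1,p_2\}=\{p_3,p_4\}$, as required.

Suppose that $h\neq0$. Then $1\leq|h|\leq W_kW_j/R_j$, which forces $j<k$ because $W_k^2<R_k$. By injectivity, each of the equalities $p_1=p_3$ and $p_2=p_4$ implies the other, and together they give $h=0$. So neither holds. It follows that $N\leq|p_1-p_3|\leq W_k$, and that $u:=p_2-p_4$ satisfies $0<|u|\leq W_j$. Moreover,
\[
p_1u\equiv p_1p_2-p_3p_4=R_jh\pmod N.
\]
Hence $p_1$ is rejected, a contradiction.
\end{proof}

\begin{lemma}\label{lem:few}
The number of rejected primes in $\QQ_k$ is $O(W_k/k^2)$.
\end{lemma}

\begin{proof}
Fix $j$ and $N$ as in Definition~\ref{def:rejected}, and put $H:=W_kW_j/R_j$. We may assume that $H\geq1$. Then $R_j^{1-c}\leq R_k^c$, so \eqref{eq:c} gives $R_j^{2c}\leq R_k^{\sqrt2c}$. Consequently
\begin{equation}\label{eq:balance2}
W_kW_j^2\leq R_k^{(1+\sqrt2)c}k^{-4}=R_kk^{-4}.
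\end{equation}

Fix $u$ and $h$, and let $d=\gcd(u,N)$. Since $R_j$ is coprime to $N$, the congruence in \eqref{eq:test} can hold only if $d\mid h$. In that case it confines $p$ to $d$ classes modulo $N$. As $N\leq W_k$, each class contains at most $2W_k/N$ integers of $[1,W_k]$. The number of primes rejected on account of $j$ is therefore at most
\[
\sum_{d\mid N}\frac{2W_j}{d}\cdot\frac{2H}{d}\cdot d\cdot\frac{2W_k}{N}
=\frac{8W_k^2W_j^2}{R_k}\sum_{d\mid N}\frac1d.
\]
The last sum is at most $\prod_{i\leq k}(1+1/i)=k+1$. By \eqref{eq:balance2}, the whole expression is $O(W_k/k^3)$. Summing over $j<k$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
The set $S'$ is a Sidon set by Lemma~\ref{lem:sidon2}. Given a large $x$, choose $k$ with $4^kR_k\leq x<4^{k+1}R_{k+1}$. Then $x=R_k^{1+o(1)}$, and $b_p\leq x$ for all $p\in\QQ_k$. By \eqref{eq:Qk} and Lemma~\ref{lem:few},
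\[
S'(x)\gg\frac{W_k}{k\log k}=x^{c-o(1)}.
\]

It remains to describe the algorithm. Given $n$, expand it in the mixed radix $(4r_1,4r_2,\ldots)$. There are $k=O(\log n)$ digits. The primes $r_1,\ldots,r_k$ have size $(\log n)^{O(1)}$, so they and their least primitive roots can be found by exhaustive search. The numbers $W_j$ can be computed exactly, since $\lfloor cb\rfloor=\lfloor\sqrt{2b^2}\rfloor-b$ for $b\in\N$.

Check that $k\geq k_0$, and that for each $i\leq k$ the $i$th digit is $r_i+e_i$ with $0\leq e_i\leq r_i-2$. Use the Chinese remainder theorem to find the integer $P\in[0,R_k)$ with $P\equiv g_i^{e_i}\pmod{r_i}$ for all $i\leq k$. Check that $W_{k-1}<P\leq W_k$, and that $P$ is prime; primality is decidable in deterministic polynomial time \cite{AKS}. If any check fails, then $n\notin S'$. Otherwise $n=b_P$.

Finally, we must decide whether $P$ is rejected. For each admissible $j$ and each choice of the signs of $u$ and $h$, the system \eqref{eq:test} consists of the equation $Pu-R_jh=Nw$ and linear inequalities, in three integer unknowns $u,h,w$. Its coefficients have $O(\log n)$ bits. By Lenstra's theorem \cite{Lenstra}, the feasibility of an integer linear program in a fixed number of variables is decidable in deterministic polynomial time. There are at most $4k$ such programs, so the total running time is $(\log n)^{O(1)}$.
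\end{proof}

\appendix

\section{A sieve bound}

We record the standard upper bound for prime values of two linear forms, with the uniformity needed in Lemma~\ref{lem:large}.

\begin{lemma}\label{lem:sieve}
Let $\alpha_1,\alpha_2,\beta_1,\beta_2$ be integers such that $E:=2\,|\alpha_1\alpha_2(\alpha_1\beta_2-\alpha_2\beta_1)|$ is nonzero. Among any $J\geq16$ consecutive integers $t$, the number for which $\alpha_1t+\beta_1$ and $\alpha_2t+\beta_2$ are both primes greater than $\sqrt J$ is
\[
\ll\Big(\frac{E}{\varphi(E)}\Big)^2\frac{J}{(\log J)^2}.
\]
\end{lemma}

\begin{proof}
The large sieve \cite[Theorem~7.14]{IK} states the following. If a set of integers lies in an interval of length $J$ and misses $\omega(r)<r$ residue classes modulo each prime $r\leq D$, then it has $O((J+D^2)/G)$ elements, where
\[
G=\sum_{d\leq D}\mu^2(d)\prod_{r\mid d}\frac{\omega(r)}{r-\omega(r)}.
\]
Take $D=\sqrt J$. If $r\nmid E$, then $r$ is odd and the two forms vanish on distinct classes modulo $r$, so we may take $\omega(r)=2$. For $r\mid E$ we take $\omega(r)=0$. Since
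\[
\frac2{r-2}=\sum_{i\geq1}\frac{2^i}{r^i}\geq\sum_{i\geq1}\frac{\tau(r^i)}{r^i},
\]
where $\tau$ is the divisor function, we obtain
\[
G\geq\sum_{\substack{d\leq D\\(d,E)=1}}\frac{\tau(d)}d
\geq\Bigg(\sum_{\substack{d\leq\sqrt D\\(d,E)=1}}\frac1d\Bigg)^2
\geq\Big(\frac{\varphi(E)}{E}\log\sqrt D\Big)^2.
\]
This gives the stated bound.
\end{proof}

In Lemma~\ref{lem:large} we have $E=2\cdot5^mp_2p_4|h|$, and so $E/\varphi(E)\ll|h|/\varphi(|h|)$.

\end{document}
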